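# A short proof of the overlapping-batch limit theorem, with its exact hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Su, Pasupathy, Yeh and Glynn gives the limit law of an estimator Studentized by large overlapping batches. We prove it in half a page. The standard error is an $L^2$ norm, so the triangle inequality and the variance of a Brownian increment suffice.

The original proof applies its strong invariance assumption to every batch, although the printed assumption mentions only initial segments of the data. Our hypothesis is weaker than the one that proof uses. We show that the statement with initial segments alone is false, and that for strongly mixing data our hypothesis is necessary as well as sufficient.

## 1. Introduction

### 1.1 The theorem

Let $X_1,X_2,\dots$ be stationary, let $\theta\in\mathbb R$ be the quantity to be estimated, and let $\sigma>0$. Write $\hat\theta(k,l]$ for a fixed measurable estimation rule applied to $X_{k+1},\dots,X_l$, and put $\hat\theta_n=\hat\theta(0,n]$. As in [1, §3.1], the rule is unrestricted.

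A *design* consists of batch sizes $m=m_n$ and batch counts $b_n$ with
$$\beta_n:=m/n\to\beta\in(0,1),\qquad b_n\to b\in\{2,3,\dots,\infty\}.$$
Batch $j$ is $(k_j,k_j+m]$, where $k_j=(j-1)(n-m)/(b_n-1)$, rounded down if necessary. The OB-I statistics are
$$\hat\sigma_n^2=\frac{m}{(1-\beta)b_n}\sum_{j=1}^{b_n}\big(\hat\theta(k_j,k_j+m]-\hat\theta_n\big)^2,
\qquad T_n=\frac{\sqrt n(\hat\theta_n-\theta)}{\hat\sigma_n}.$$
We give $T_n$ any value when $\hat\sigma_n=0$.

Index the batches by $u\in(0,1]$, writing $k(u)=k_{\lceil b_nu\rceil}$. Then for every $u$,
$$t_n(u):=\frac{k(u)}n\ \longrightarrow\ t(u):=\begin{cases}(1-\beta)\,u,& b=\infty,\\[2pt] (1-\beta)\dfrac{\lceil bu\rceil-1}{b-1},& b<\infty.\end{cases}$$
Let $\|\cdot\|$ be the norm of $L^2(0,1]$. For a standard Wiener process $W$, put
$$\Delta W(u)=W(t(u)+\beta)-W(t(u)),\qquad \chi^2=\frac{\|\Delta W-\beta W(1)\|^2}{\beta(1-\beta)}.$$
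Writing out the norm gives the variable $\chi^2_{\text{OB-I}}(\beta,b)$ of [1], which is an integral if $b=\infty$ and a finite sum otherwise. Each $\Delta W(u)-\beta W(1)$ has variance $\beta(1-\beta)$, so $E\chi^2=1$.

The conclusion of the main theorem [1, Theorem 5.1] is
$$\hat\sigma_n^2\Rightarrow\sigma^2\chi^2\qquad\text{and}\qquad T_n\Rightarrow W(1)/\sqrt{\chi^2}. \tag{C}$$

### 1.2 The hypothesis

Suppose that the data, or a copy with the same law, are defined on the same probability space as $W$. Set
$$S(k,l)=\frac{(l-k)\big(\hat\theta(k,l]-\theta\big)}{\sigma},\qquad R(k,l)=S(k,l)-\big(W(l)-W(k)\big),$$
with $S(k,k)=0$. The strong invariance assumption [1, Assumption 5] says that, for some $\delta>0$ and some integrable $\Gamma$,
$$|R(0,n)|\le\Gamma n^{1/2-\delta}\sqrt{\log n}\quad\text{for large }n,\text{ almost surely.}\tag{SI}$$

The proof in [1, §5.2] takes this to hold on all batches at once, with the same $W$. It asserts, without further argument, bounds on its quantities $U_{j,m_n}$ and $C_n$ "uniformly in $j$". With the centering at $\theta$ restored, those bounds give
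$$|R(0,n)|+\max_j|R(k_j,k_j+m)|=O(n^{1/2-\delta}\log n)\quad\text{almost surely.}\tag{SI*}$$

We use only the following immediate consequence of (SI\*), which involves no rate and no maximum:
$$\frac{R(0,n)^2}{n}+\frac1{b_n}\sum_{j=1}^{b_n}\frac{R(k_j,k_j+m)^2}{n}\ \longrightarrow\ 0\quad\text{in probability.}\tag{H}$$

**Theorem 1.** *For any design, (H) implies that*
$$\big(\sqrt n(\hat\theta_n-\theta),\ \hat\sigma_n\big)\Rightarrow\sigma\big(W(1),\sqrt{\chi^2}\big).$$
*Moreover $\chi^2>0$ almost surely, and (C) holds.*

For a sample mean the two readings of the assumption lead to the same result. There $R(k,l)=R(0,l)-R(0,k)$, and (SI) gives $\max_{l\le n}|R(0,l)|=o(\sqrt n)$ almost surely, so (H) follows. For general estimators the distinction matters.

### 1.3 Previous proofs

The idea of cancelling $\sigma$ in a ratio is developed by Schruben [2] and by Glynn and Iglehart [3]. I know of three routes to limits such as (C).

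1. **Strong approximation.** The proof in [1] expands the error in $\hat\sigma_n^2$ into five terms. It controls the cross terms with the Csörgő–Révész theorem on Brownian increments [4, Theorem 1.2.1]. It then uses Brownian scaling, separately for $b=\infty$ and $b<\infty$, and repeats the limiting argument for $T_n$.

2. **Continuous mapping in a function space.** This is the method of [3]. For sample means and fully overlapping batches, the limit $\chi^2$ appears in [5]. Shao and Politis [6] obtain related large-batch limits from a functional central limit theorem and a linear expansion with uniformly small remainders. Volgushev and Shao [7] use compact differentiability. To reach (C) this way, one must first obtain a functional limit theorem and then verify a mapping theorem for batch functionals that vary with $n$.

3. **A multivariate central limit theorem.** For finite $b$, joint asymptotic normality of the full-sample and batch estimates suffices; see He and Lam [8]. This does not cover $b=\infty$.

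### 1.4 What is new

The main contribution is the proof in Section 2. It treats every $\beta$, every $b$ and both assertions of (C) at once. It keeps the Brownian scaling of [1]. It needs no cross-term estimates, no maximal inequality, no Riemann-sum limit and no weak convergence outside $\mathbb R^2$. It also proves that the limiting denominator is nonzero, which [1] leaves unchecked, and it yields the OB-II limit [1, Theorem 6.1] in a few more lines.

Sections 3 and 4 are not used in that proof. They explain why Theorem 1 is the full-strength form of the result.

- If Assumption 5 is read literally, as (SI) alone, then both assertions of (C) can fail, even for i.i.d. normal data (Proposition 2). So that version cannot be proved, and I do not claim it.
- Under (SI), strong mixing, and the definition of $\sigma^2$ in [1], the conclusion (C) holds for all designs if and only if (H) does (Theorem 3).

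All statements about [1] refer to its arXiv version of July 2023.

## 2. Proof of Theorem 1

Put
$$W_n(s)=\frac{W(ns)}{\sqrt n},\qquad Z_n=\frac{S(0,n)}{\sqrt n},\qquad Y_n(u)=\frac{S(k(u),k(u)+m)}{\sqrt n}.$$
Each batch occupies a $u$-interval of length $1/b_n$. So the definitions give
$$\frac{\sqrt n(\hat\theta_n-\theta)}\sigma=Z_n,\qquad \frac{\hat\sigma_n}{\sigma}=\frac{\|Y_n-\beta_nZ_n\|}{\sqrt{\beta_n(1-\beta)}}.\tag{1}$$

Let $D_n(u)=W_n(t_n(u)+\beta_n)-W_n(t_n(u))$. Hypothesis (H) says exactly that $Z_n-W_n(1)$ and $\|Y_n-D_n\|$ tend to $0$ in probability. Since $W_n$ is a standard Wiener process, bounded convergence gives
$$E\|D_n-\Delta W_n\|^2\le2\int_0^1\big(|t_n+\beta_n-t-\beta|+|t_n-t|\big)\,du\to0.$$
Hence
$$Z_n-W_n(1)\to0\quad\text{and}\quad\|Y_n-\Delta W_n\|\to0\quad\text{in probability.}\tag{2}$$

By (2), $\beta_n\to\beta$ and the triangle inequality,
$$\big(Z_n,\ \|Y_n-\beta_nZ_n\|\big)=\big(W_n(1),\ \|\Delta W_n-\beta W_n(1)\|\big)+o_P(1).$$
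For every $n$, the pair on the right has the law of $\big(W(1),\|\Delta W-\beta W(1)\|\big)$. Slutsky's theorem and (1) now give the joint limit.

Finally, as $u\downarrow0$, the function $\Delta W(u)-\beta W(1)$ tends to the nondegenerate normal variable $W(\beta)-\beta W(1)$. Almost surely it is therefore nonzero on an interval, so $\chi^2>0$. Squaring and division are thus continuous at the limit almost surely, and (C) follows. ∎

**The OB-II limit.** Let $\bar\theta_n$ be the average of the batch estimates. The OB-II procedure centers at $\bar\theta_n$ and uses
$$\hat\sigma_{\mathrm{II}}^2=\frac{m}{\kappa_2b_n}\sum_j\big(\hat\theta(k_j,k_j+m]-\bar\theta_n\big)^2,$$
where $\kappa_2>0$ is a constant. Write $\bar f=\int_0^1f$. The maps $f\mapsto\bar f$ and $f\mapsto\|f-\bar f\|$ are Lipschitz on $L^2$, so (2) gives
$$\Big(\frac{\sqrt n(\bar\theta_n-\theta)}\sigma,\ \frac{\hat\sigma_{\mathrm{II}}}\sigma\Big)
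=\Big(\frac{\bar Y_n}{\beta_n},\ \frac{\|Y_n-\bar Y_n\|}{\sqrt{\kappa_2\beta_n}}\Big)
\Rightarrow\Big(\frac{\overline{\Delta W}}{\beta},\ \frac{\|\Delta W-\overline{\Delta W}\|}{\sqrt{\kappa_2\beta}}\Big).$$
The last norm is almost surely positive, because the limits of $\Delta W$ at $0$ and at $1$ are $W(\beta)$ and $W(1)-W(1-\beta)$, which almost surely differ. Squaring and dividing give the two conclusions of [1, Theorem 6.1].

## 3. Initial segments are not enough

In [1, §3.1], the variance constant is defined by
$$nE(\hat\theta_n-\theta)^2\to\sigma^2.\tag{V}$$

For a design with two batches, write $A_n=S(0,m)/\sqrt n$ and $B_n=S(n-m,n)/\sqrt n$. Then (1) reads
$$\frac{\hat\sigma_n^2}{\sigma^2}=\frac{(A_n-\beta_nZ_n)^2+(B_n-\beta_nZ_n)^2}{2\beta_n(1-\beta)}.\tag{3}$$

**Proposition 2.** *There is an unbiased estimator of the mean of i.i.d. standard normal data that satisfies (SI) and (V), and a design for which both assertions of (C) fail.*

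*Proof.* Use the thinned mean: given $x_1,\dots,x_r$, average $x_1,x_3,x_5,\dots$. Then $\theta=0$, and (V) holds with $\sigma^2=2$.

To check (SI), take $X_{2i-1}=(W(2i)-W(2i-2))/\sqrt2$, and let the $X_{2i}$ be i.i.d. standard normal and independent of $W$. Then
$$\hat\theta_n/\sigma=W(n')/n',\qquad n'=2\lceil n/2\rceil\in\{n,n+1\}.$$
Thus $|R(0,n)|/n\le\omega_n$, where $\omega_n$ is the oscillation of $W(s)/s$ on $[n,n+1]$.

By time inversion, $\omega_n$ is the range of a Wiener process on an interval of length at most $n^{-2}$. So $E\omega_n^8\le Cn^{-8}$, and $\Gamma=\sup_n n^{3/4}\omega_n$ satisfies $E\Gamma^8\le C\sum n^{-2}<\infty$. This proves (SI) with $\delta=1/4$.

Now take $b_n=2$ and $m/n\to1/2$, with $n-m$ odd. The second batch estimate uses only even-indexed observations, so $B_n$ is independent of $(A_n,Z_n)$. Therefore
$$(Z_n,\ A_n-\beta_nZ_n,\ B_n)\Rightarrow(Z,\ \xi/2,\ \eta/\sqrt2),$$
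where $Z,\xi,\eta$ are independent standard normals. By (3),
$$\hat\sigma_n^2/\sigma^2\Rightarrow Q:=\tfrac12\xi^2+\big(\eta-Z/\sqrt2\big)^2,\qquad T_n\Rightarrow Z/\sqrt Q.$$
Since $EQ=2$ and $E\chi^2=1$, the first assertion of (C) fails.

For this design $\chi^2=(2W(1/2)-W(1))^2$, so (C) predicts a Cauchy limit for $T_n$. But given $Z$, the variable $Q$ is the squared length of a planar random vector whose density is bounded by an absolute constant. Hence $P(Q\le x\mid Z)\le Cx$, and $E(Q^{-1/2}\mid Z)$ is bounded. So $Z/\sqrt Q$ is integrable and is not Cauchy. ∎

The failure is not special to two batches. For the same estimator and $0\le k\le n-m$,
$$E\big(\hat\theta(k,k+m]-\hat\theta_n\big)^2=\frac1{\lceil m/2\rceil}-\frac{(-1)^k}{\lceil n/2\rceil}.$$
With fully overlapping batches and any $\beta$, this gives $E\hat\sigma_n^2\to\sigma^2/(1-\beta)$. Also $\hat\sigma_n^2$ has bounded second moments, being an average of squares of centered normals with bounded variances. It therefore cannot converge in law to $\sigma^2\chi^2$, whose mean is $\sigma^2$.

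## 4. The hypothesis (H) is necessary

The data are *strongly mixing* [1, Assumption 2] if $|P(F\cap G)-P(F)P(G)|\to0$ as $r\to\infty$, uniformly over $k$, over events $F$ determined by $X_1,\dots,X_k$, and over events $G$ determined by $X_{k+r},X_{k+r+1},\dots$.

**Theorem 3.** *Assume (SI), (V) and strong mixing. The following are equivalent.*

- (a) *(C) holds for every design.*
- (b) *$\hat\sigma_n^2\Rightarrow\sigma^2\chi^2$ for every design with two batches.*
- (c) *$E[B_nZ_n]\to\beta$ whenever $m_n/n\to\beta\in(0,1)$.*
- (d) *(H) holds for every design.*

Covariance conditions of type (c) go back to Hartigan [9] and Carlstein [10, 11], who characterized the joint asymptotic normality of a statistic and its subsample values. The step from (c) to (d) is in the spirit of their work.

*Proof.* Theorem 1 gives (d)⇒(a), and (a)⇒(b) is trivial.

For the other two implications we use a standard fact [12, Theorems 3.5 and 3.6]. If nonnegative integrable variables converge in law to an integrable limit, their means converge to its mean if and only if they are uniformly integrable. We discard finitely many $n$ where needed.

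By (SI) and (V), the sequence $S(0,n)^2/n$ is uniformly integrable. Hence so is $R(0,n)^2/n$, and (SI) gives
$$ER(0,n)^2=o(n).\tag{4}$$
By stationarity, $A_n$ and $B_n$ have the same law. So $A_n^2$, $B_n^2$ and $Z_n^2$ are uniformly integrable, and (4) gives
$$EA_n^2=EB_n^2\to\beta,\qquad EZ_n^2\to1,\qquad E[A_nZ_n]\to\beta.\tag{5}$$

**(b)⇒(c).** By (3), $\hat\sigma_n^2$ is uniformly integrable, so $E\hat\sigma_n^2/\sigma^2\to E\chi^2=1$. On the other hand, expanding (3) and using (5) gives
$$\frac{E\hat\sigma_n^2}{\sigma^2}=\frac{1-E[B_nZ_n]}{1-\beta}+o(1).$$
This proves (c).

**(c)⇒(d).** First consider the last batch. Put $A_n'=S(0,n-m-\lfloor\sqrt n\rfloor)/\sqrt n$. The variables $A_n'$ and $B_n$ have centered normal limits, and they depend on stretches of data whose separation tends to infinity. By strong mixing they converge jointly to independent variables. Their product is uniformly integrable, so $E[A_n'B_n]\to0$.

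By (4), $Z_n-A_n'$ differs from $(W(n)-W(n-m))/\sqrt n$ by a term that tends to $0$ in mean square. Therefore (c) gives
$$\frac{ER(n-m,n)^2}{n}=EB_n^2+\beta_n-2E\big[B_n(Z_n-A_n')\big]+o(1)\to0.\tag{6}$$

This holds for every sequence $m_n$ for which $m_n/n$ has a limit in $(0,1)$. It follows that $ER(l-m,l)^2/l\to0$ along any sequence of pairs $(l,m)$ with $l\to\infty$ and $m/l\to\gamma\in(0,1)$. Indeed, any subsequence has a further subsequence with $l$ strictly increasing. Filling in the missing values of $l$ with $m=\lfloor\gamma l\rfloor$ reduces the claim to (6).

Now take any design, and let $e_n(u)=ER(k(u),k(u)+m)^2/n$. There are two cases.

- If $t(u)>0$, apply the preceding paragraph with $l=k(u)+m$ and $\gamma=\beta/(t(u)+\beta)$. This gives $e_n(u)\to0$.
- If $t(u)=0$, then $b<\infty$ and $k(u)=0$ for large $n$. So $e_n(u)\to0$ by (4).

By stationarity $e_n(u)\le2EA_n^2+2\beta_n$, so bounded convergence gives $\int_0^1e_n\to0$. Together with (4), this shows that the expression in (H) has mean tending to $0$. ∎

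The criterion recovers the literal statement of [1] for a large class of estimators.

**Corollary 4.** *Assume (SI), (V) and strong mixing. Suppose that $(X_1,\dots,X_n)$ and $(X_n,\dots,X_1)$ have the same law for every $n$, and that the estimator is unchanged when its arguments are reversed. Then (C) holds for every design. In particular, (SI) and (V) suffice for every plug-in estimator on i.i.d. data.*

*Proof.* Reversal shows that $(B_n,Z_n)$ has the law of $(A_n,Z_n)$. So (5) gives condition (c) of Theorem 3. ∎
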